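\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PGrp}{\mathbf{PGrp}}
\newcommand{\PGpd}{\mathbf{PGpd}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\dq}{/\!/}

\begin{document}

\title[Thomason Structure on $\PGrp$]{A Thomason Model Structure on the Category of Partial Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Chermak's partial groups model all pointed connected homotopy types. Their category carries a left proper combinatorial model structure, with weak equivalences detected by the nerve, which is Quillen equivalent to reduced simplicial sets. In particular, every connected CW complex is homotopy equivalent to the classifying space of a partial group. We also determine the homotopy types of finite partial groups. They are exactly those of finite connected cancellative categories, and they include all finite connected complexes.
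\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A partial group is a set with an identity and inverses in which a product is assigned only to certain words. The words that can be multiplied are the simplices of a nerve, so a partial group has a classifying space. This paper solves the realization problem for these spaces. The results are collected in Theorem \ref{summary}: every connected homotopy type occurs, partial groups form a model category Quillen equivalent to reduced simplicial sets, and the homotopy types of finite partial groups can be characterized. The proofs rest on double barycentric subdivision, an explicit calculation of certain pushouts, and a contractible partial group with nine elements.

Realization problems of this kind have a long history. The classifying space of a group is aspherical, but Kan and Thurston \cite{kanthurston} showed that it can have the homology of any connected space. McDuff \cite{mcduff} showed that every connected homotopy type appears once inverses are given up, that is, once groups are replaced by monoids. For small categories, Thomason \cite{thomason} used double subdivision to obtain a model structure Quillen equivalent to simplicial sets; see also Fritsch--Latch \cite{fritschlatch}. There are analogous theorems for posets \cite{raptis}, for $n$-fold categories \cite{fiorepaoli}, and for strict $2$-categories \cite{aramaltsiniotis}. A recent preprint \cite{openai} treats strict higher categories in all dimensions.

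Partial groups weaken the notion of group in the other direction: inverses are kept and totality of the product is given up. Chermak \cite{chermak} introduced them in his proof of the existence and uniqueness of centric linking systems. Broto and Gonz\'alez \cite{brotogonzalez} studied their nerves, and Salati \cite{salati} constructed their limits and colimits. The work closest to ours is that of Hackney and Lynd \cite{hackneylynd}, who identified partial groups with certain symmetric simplicial sets and studied the many-object version, partial groupoids. We use their description throughout. Embeddability in groups is studied in \cite{hackneylyndsalati}. It is natural to ask whether McDuff's theorem holds for partial groups. We know of no earlier answer, although we do not attribute the question to a particular printed source.

There are two difficulties. The first is that a partial group has only one vertex. A simplicial complex $K$ is a partial groupoid, and identifying all its vertices gives a partial group, but this adds circles to the homotopy type. Collapsing a spanning tree preserves the homotopy type, but in general does not give a partial group. We instead identify the vertices and then kill each extra circle with a copy of a fixed contractible partial group. The use of an algebraic substitute for a cone goes back to the acyclic groups of \cite{kanthurston} and \cite{bdh}.

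The second difficulty is that two sides of a triangle in a partial group determine the third. Hence an identification of edges in a pushout forces further identifications, which may destroy the homotopy type. We show that along Thomason's Dwyer inclusions of posets the identifications stay within a collar, and that the resulting quotient of the collar still deformation retracts. Dividing a pushout into a retractable collar and a remainder is the technique of \cite{thomason}, also used in \cite{fiorepaoli}. What must be supplied here is the calculation of the collar.

Section \ref{sec:partial} recalls partial groups and symmetric sets. Section \ref{sec:trees} constructs the contractible partial group and uses it to pass from partial groupoids to partial groups. The pushout calculation is Proposition \ref{pushout} in Section \ref{sec:pushouts}. In Section \ref{sec:inverse} we construct a homotopy inverse to the nerve, and in Section \ref{sec:model} we obtain the model structure and the Quillen equivalence. Section \ref{sec:finite} treats finite partial groups, using a standard lemma whose proof is recalled in the Appendix.

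\section{Partial Groups and Symmetric Sets}\label{sec:partial}

We begin with the definitions, some gluing constructions, and the comparison of symmetric sets with simplicial sets. The material in this section is known or elementary; compare \cite{hackneylynd}, \cite{hackneylyndsalati}, and Section 8.3 of \cite{cisinski}.

\begin{defn}[Chermak]
A {\it partial group} consists of a set $M$, a set $\mathbb{W}$ of words in $M$, a function $\Pi\colon\mathbb{W}\to M$, and an involution $m\mapsto m^{-1}$ of $M$, subject to the following axioms.
\begin{enumerate}
\item The set $\mathbb{W}$ contains all words of length at most one, and $uv\in\mathbb{W}$ implies $u,v\in\mathbb{W}$.
\item The function $\Pi$ is the identity on words of length one.
\item If $uvw\in\mathbb{W}$, then $u\,\Pi(v)\,w\in\mathbb{W}$, and these two words have the same product.
\item If $w\in\mathbb{W}$, then $w^{-1}w\in\mathbb{W}$, and its product is that of the empty word. Here $w^{-1}$ is the reversed word of inverses.
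\end{enumerate}
A homomorphism is a function preserving $\mathbb{W}$ and $\Pi$. A partial group is {\it finite} if $M$ is finite.
\end{defn}

Let $\Upsilon$ be the category of the sets $[n]=\{0,\dots,n\}$, $n\geq0$, and all functions between them. A {\it symmetric set} is a presheaf on $\Upsilon$. We write $\Sym$ for their category and $\Upsilon[n]$ for the representables. If $x\in X_n$, then $x_{ij}\in X_1$ denotes the restriction of $x$ along $0\mapsto i$, $1\mapsto j$. Degenerate edges are called {\it identities}. The {\it spine} of $x$ is the list $(x_{01},x_{12},\dots,x_{n-1,n})$.

\begin{defn}
A symmetric set is {\it spiny}, or a {\it partial groupoid}, if every simplex of positive dimension is determined by its spine. It is {\it reduced} if it has exactly one vertex.
\end{defn}

\begin{thm}[Hackney--Lynd \cite{hackneylynd}]
The category of partial groups is equivalent to the category of reduced spiny symmetric sets. The $n$-simplices correspond to the words of length $n$ in $\mathbb{W}$.
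\end{thm}

We therefore regard $\PGrp\subseteq\PGpd\subseteq\Sym$ as full subcategories. Both are closed under limits and filtered colimits in $\Sym$, so they are reflective and locally finitely presentable \cite{adamekrosicky}. The trivial partial group $1$ is initial and terminal in $\PGrp$.

Restriction to order preserving maps defines $U\colon\Sym\to\SSet$, which preserves limits and colimits. For a partial group $X$, the simplicial set $UX$ is its {\it nerve} and $|UX|$ is its {\it classifying space}. Weak equivalences, weak contractibility, and homotopy pushouts of symmetric sets always refer to their images under $U$. We denote the left adjoint of $U$ by $Z\mapsto Z^s$, and the category of reduced simplicial sets by $\SSet_0$.

\begin{lem}\label{star}
For a symmetric set $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is spiny.
\item Each $x\in X_n$, $n\geq1$, is determined by $x_{01},x_{02},\dots,x_{0n}$.
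\item Each $x\in X_n$, $n\geq1$, is determined by the family of all $x_{ij}$, and each $2$-simplex is determined by its spine.
\end{enumerate}
\end{lem}
\begin{proof}
For $n=2$, the first two conditions are exchanged by transposing $0$ and $1$. Both then imply that any two sides of a triangle determine the third. Given this, the spine determines all $x_{ij}$, and so does the list $x_{01},\dots,x_{0n}$.
\end{proof}

We call a subobject $A\subseteq B$ {\it saturated} if it contains every simplex of $B$ of positive dimension whose spine lies in $A$.

\begin{lem}\label{gluing}
The following symmetric sets are spiny.
\begin{enumerate}
\item The quotient $\overline{X}$ of a nonempty partial groupoid $X$ obtained by identifying all vertices.
\item A wedge of partial groups.
\item The pushout $X\cup_A B$ in $\Sym$, where $X$ and $B$ are spiny, $A\to X$ is a monomorphism, and $A\subseteq B$ is saturated.
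\end{enumerate}
\end{lem}
\begin{proof}
In a partial groupoid, a simplex whose spine consists of identities is a degeneracy of a vertex. This proves (2), because different summands share only the identity edge. For (1), it remains to consider two simplices of $X$ whose spines agree in $\overline{X}$ and contain a nonidentity edge. They have the same nonidentity edges in the same positions, and these determine the vertices of the remaining edges. So the spines agree in $X$.

For (3), suppose that a simplex of $X$ and a simplex of $B$ have the same spine. That spine lies in $A$, so the second simplex lies in $A$. Both simplices now belong to $X$, and hence are equal.
\end{proof}

\begin{examp}\label{posets}
For a poset $P$, put $P^s=(NP)^s$. Its $n$-simplices are the functions $[n]\to P$ with totally ordered image. Indeed, $NP$ is the colimit of the nerves of its nonempty finite chains $\sigma$. Thus $P^s_n$ is the colimit of the sets of functions $[n]\to\sigma$, and each such function has a smallest chain containing its image. In particular $P^s$ is spiny. The same argument identifies $(\partial\Delta[n])^s$ with the subobject of $\Upsilon[n]$ consisting of the nonsurjective functions.
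\end{examp}

\begin{lem}\label{unit}
The unit $Z\to U(Z^s)$ is a weak equivalence for every simplicial set $Z$.
\end{lem}
\begin{proof}
For $Z=\Delta[n]$, the target is the nerve of the indiscrete groupoid on $[n]$, which is contractible. The functor $U((-)^s)$ preserves colimits, and it sends boundary inclusions to monomorphisms by Example \ref{posets}. Induction over skeleta and the Gluing Lemma finish the proof.
\end{proof}

\begin{rmk}
Reflecting $Z^s$ into $\PGrp$ does not preserve its homotopy type. For $Z=\Delta[2]/\partial\Delta[2]$ the only edge is the identity, so the reflection is trivial.
\end{rmk}

\section{A Contractible Partial Group and Spanning Trees}\label{sec:trees}

The goal of this section is Proposition \ref{collapse}, which replaces a connected partial groupoid by a weakly equivalent partial group.

Let $E$ be the reduced simplicial set with four nondegenerate edges $a,b,c,d$ and four nondegenerate triangles, one for each of the relations
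\begin{equation}\label{relations}
aa=b,\qquad ab=c,\qquad ac=d,\qquad cb=d.
\end{equation}
The triangle for $uv=w$ has $x_{01}=u$, $x_{12}=v$, and $x_{02}=w$. Put $G=E^s$, and let $\langle b\rangle\cong(\Delta[1]/\partial\Delta[1])^s$ be the subobject generated by $b$.

\begin{prop}\label{gadget}
The symmetric set $G$ is a weakly contractible partial group with nine elements, and $\langle b\rangle\subseteq G$ is saturated.
\end{prop}
\begin{proof}
In $\pi_1E$, the relations give $b=a^2$, $c=a^3$, and $a^4=d=a^5$. Thus $|E|$ is a simply connected $2$-complex of Euler characteristic $1$, and so is contractible. By Lemma \ref{unit}, $G$ is weakly contractible.

The symmetric set $G$ is built by attaching copies of $\Upsilon[k]$ along their boundaries. Hence an $n$-simplex is given uniquely by a nondegenerate $k$-simplex of $E$, which we call its cell, and a surjection $[n]\to[k]$. The edges are $1,a^{\pm1},b^{\pm1},c^{\pm1},d^{\pm1}$. At each corner of each triangle we record the two outgoing edges.
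$$
\begin{array}{c|ccc}
 & \text{vertex }0 & \text{vertex }1 & \text{vertex }2\\ \hline
aa=b & \{a,b\} & \{a^{-1},a\} & \{b^{-1},a^{-1}\}\\
ab=c & \{a,c\} & \{a^{-1},b\} & \{c^{-1},b^{-1}\}\\
ac=d & \{a,d\} & \{a^{-1},c\} & \{d^{-1},c^{-1}\}\\
cb=d & \{c,d\} & \{c^{-1},b\} & \{d^{-1},b^{-1}\}
\end{array}
$$
These are twelve distinct sets of two elements.

For $x\in G_n$, the set of nonidentity edges among the $x_{0i}$ is empty, a singleton, or an entry of the table. This set determines the cell of $x$ and the image of $0$ under the surjection. The edge $x_{0i}$ then determines the image of $i$. So $G$ is spiny by Lemma \ref{star}.

Finally, suppose the spine of $x$ lies in $\langle b\rangle$. If the cell of $x$ were a triangle, the spine would traverse two different sides of it, and their common corner would be $\{b,b^{-1}\}$. This set is not in the table. So the cell is the vertex or the edge $b$.
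\end{proof}

\begin{defn}
A {\it spanning tree} of a partial groupoid $X$ is a set $T$ of edges which, when orientations are forgotten, forms a tree on the vertex set $X_0$. We also write $T$ for the corresponding one-dimensional simplicial set. Define $X\dq T$ by the following pushout in $\Sym$, where the top map sends $t\in T$ to the edge $b$ in the summand indexed by $t$.
$$
\begin{CD}
T^s @>>> \bigvee_{t\in T}G\\
@VVV @VVV\\
X @>>> X\dq T
\end{CD}
$$
\end{defn}

\begin{prop}\label{collapse}
The symmetric set $X\dq T$ is a partial group, and $X\to X\dq T$ is a weak equivalence. A map from $X\dq T$ to a partial group $Y$ is the same as a map $g\colon X\to Y$ together with maps $\gamma_t\colon G\to Y$, $t\in T$, such that $\gamma_t(b)=g(t)$.
\end{prop}
\begin{proof}
Simplices of $T^s$ are determined by their vertices, so $T^s\to X$ is a monomorphism. The top map has weakly contractible source and target. Its pushout along this monomorphism is therefore a weak equivalence.

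Factor the top map through $\bigvee_T\langle b\rangle$. The first resulting pushout is $\overline{X}$, which contains $\bigvee_T\langle b\rangle$. By Proposition \ref{gadget}, this wedge is saturated in $\bigvee_TG$. Lemma \ref{gluing} shows that $X\dq T$ is spiny, and it is reduced. The last assertion is the universal property of the pushout.
\end{proof}

\begin{examp}\label{finitecomplex}
A finite connected complex is homotopy equivalent to $|NP|$ for a finite connected poset $P$. Suppose that $P$ has $v$ elements and $e$ pairs $p<p'$. For any spanning tree $T$, the partial group $P^s\dq T$ has this homotopy type, and it has $1+2e+6(v-1)$ elements.
\end{examp}

\begin{rmk}
A homomorphism from a partial group to a group factors through the fundamental group of the nerve. Consequently a nontrivial simply connected partial group never embeds in a group, and the realization theorem requires nonembeddable examples.
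\end{rmk}

\section{Pushouts along Dwyer Inclusions of Posets}\label{sec:pushouts}

We now calculate the pushouts needed for the model structure, first in $\PGpd$ and then in $\PGrp$.

\begin{defn}
An inclusion of posets $A\subseteq P$, with $A$ nonempty and carrying the induced order, is a {\it Dwyer inclusion} if $A$ is down-closed and, for each $w\in P$, the set $\{a\in A\mid a\leq w\}$ is empty or has a greatest element $r(w)$.
\end{defn}

Let $W$ be the up-closure of $A$. Then $r\colon W\to A$ is an order preserving retraction with $r(w)\leq w$, so $NA\to NW$ is a weak equivalence. A chain which meets $A$ has its least element in $A$, and so lies in $W$. Therefore
\begin{equation}\label{decomposition}
P^s=W^s\cup_{(W\setminus A)^s}(P\setminus A)^s.
\end{equation}

\begin{prop}\label{pushout}
Let $A\subseteq P$ be a Dwyer inclusion, $X$ a partial groupoid, and $\varphi\colon A^s\to X$ any map. Let $X_P$ be the pushout of $X\leftarrow A^s\to P^s$ in $\PGpd$. Then $X_P$ has vertex set $X_0\sqcup(P\setminus A)$, and the pushout square is a homotopy pushout.
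\end{prop}
\begin{proof}
{\it The collar.} Form $Y=X\cup_{A^s}W^s$ in $\Sym$. Let $V$ be the symmetric set whose $n$-simplices are all functions $[n]\to\{\ast\}\sqcup(W\setminus A)$. Collapsing $A$ to $\ast$ gives a map $c\colon W^s\to V$. Define
$$\kappa\colon Y\longrightarrow X\times V$$
by $\kappa(x)=(x,\ast)$ on $X$ and $\kappa(z)=(\varphi(rz),cz)$ on $W^s$. Let $Y'$ be its image. It is spiny, being a subobject of a product of spiny objects. It contains $X$ and $(W\setminus A)^s$, and its vertex set is $X_0\sqcup(W\setminus A)$.

We claim that every map $g$ from $Y$ to a partial groupoid factors through $Y'$. Since the target is spiny, it suffices to show that $\kappa(y)$ determines $g(y)$ for each edge $y$. If $y$ lies in $X$, or has both ends in $W\setminus A$, then $\kappa(y)$ determines $y$ itself. Otherwise, up to reversal, $y=(a,w)$ with $a\in A$ and $w\in W\setminus A$. The triangle $(a,r(w),w)$ shows that $g(y)$ is determined by
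$$g\varphi(a,r(w))\qquad\text{and}\qquad g(r(w),w).$$
Both $\varphi(a,r(w))$ and $w$ can be read from $\kappa(y)$, which proves the claim. As $Y\to Y'$ is surjective, $Y'$ is the pushout of $X\leftarrow A^s\to W^s$ in $\PGpd$.

{\it The retraction.} For a finite subset $S\subseteq W\setminus A$, let $Y'_S\subseteq Y'$ be the image of $X\cup_{A^s}(A\cup S)^s$. Suppose $S$ is nonempty and choose $w$ minimal in $S$. Elements of $A\cup S$ strictly below $w$ lie in $A$, and so are at most $r(w)$. Hence every element of $A\cup S$ comparable with $w$ is comparable with $r(w)$. We may thus define
$$H\colon(A\cup S)^s\times\Upsilon[1]\longrightarrow(A\cup S)^s$$
by the formula
$$H(z,t)(i)=\begin{cases}r(w)&\text{if $z(i)=w$ and $t(i)=1$,}\\ z(i)&\text{otherwise.}\end{cases}$$
This homotopy is stationary on $A^s$, so it extends by the stationary homotopy on $X$. Moreover $rH(z,t)=rz$, and $cH(z,t)$ depends only on $cz$ and $t$. Therefore $H$ descends to $Y'_S$, where it is a deformation retraction onto $Y'_{S\setminus\{w\}}$. By induction, $X=Y'_\emptyset\to Y'_S$ is a weak equivalence. Passing to the filtered union, so is $X\to Y'$.

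By Lemma \ref{unit}, the monomorphism $A^s\to W^s$ is a weak equivalence, and hence so is its pushout $X\to Y$. It follows that $Y\to Y'$ is a weak equivalence.

{\it The remainder.} The subobject $(W\setminus A)^s$ is saturated in $(P\setminus A)^s$. By Lemma \ref{gluing}, the symmetric set
$$Y'\cup_{(W\setminus A)^s}(P\setminus A)^s$$
is spiny. By \eqref{decomposition} it has the universal property of $X_P$, and it has the stated vertices. The comparison $X\cup_{A^s}P^s\to X_P$ from the pushout in $\Sym$ is a pushout of $Y\to Y'$ along a monomorphism, so it is a weak equivalence. Its source is the homotopy pushout, since $A^s\to P^s$ is a monomorphism.
\end{proof}

\begin{defn}
Let $A\subseteq P$ be a Dwyer inclusion, and let $T$ be a set of edges of $P^s$ which forms a spanning tree after all elements of $A$ are identified to one vertex. Given a partial group $X$ and a map $\varphi\colon A^s\to X$, the set $T$ is a spanning tree of $X_P$. We put
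$$X[P,T]=X_P\dq T,$$
leaving $A$ and $\varphi$ implicit, and call $X\to X[P,T]$ a {\it poset attachment}.
\end{defn}

\begin{cor}\label{attachment}
Let $X\to X[P,T]$ be a poset attachment and $X\to X'$ a map of partial groups. Then
$$
\begin{CD}
X @>>> X'\\
@VVV @VVV\\
X[P,T] @>>> X'[P,T]
\end{CD}
$$
is both a pushout in $\PGrp$ and a homotopy pushout.
\end{cor}
\begin{proof}
A map from $X[P,T]$ to a partial group $Y$ consists of a map $X\to Y$, an extension $g\colon P^s\to Y$ of the composite $A^s\to X\to Y$, and maps $\gamma_t\colon G\to Y$ with $\gamma_t(b)=g(t)$. The same description for $X'$ shows that the square is a pushout. By Propositions \ref{collapse} and \ref{pushout}, $X[P,T]$ is the homotopy pushout of $X\leftarrow A^s\to P^s$, and likewise for $X'$. The pasting law for homotopy pushouts gives the second assertion.
\end{proof}

\section{Double Subdivision and a Homotopy Inverse to the Nerve}\label{sec:inverse}

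Example \ref{finitecomplex} involved a choice of spanning tree. We remove this choice by exhibiting a natural spanning tree in a double subdivision of any reduced simplicial set. Its edges have degenerate images under the last vertex map, and this yields the natural transformations of Theorem \ref{inverse}.

For a simplicial set $Z$, let $\bfD(Z)$ be the following category. Its objects are all simplices of $Z$, including the degenerate ones. A morphism from $z\in Z_m$ to $z'\in Z_n$ is an order preserving injection $\alpha\colon[m]\to[n]$ with $\alpha^*z'=z$. Let $P(Z)$ be the poset of nondegenerate simplices of $N\bfD(Z)$, ordered by the face relation. Its elements are strings
$$w=(z_0\to z_1\to\cdots\to z_p),\qquad p\geq0,$$
of nonidentity morphisms. Dimension increases strictly along a string, so $P(Z)$ is functorial in $Z$.

Let $Z^+$ be obtained by forgetting the degeneracies of $Z$ and then adjoining degeneracies freely. Then $N\bfD(Z)=\Sd Z^+$ and $NP(Z)=\Sd^2Z^+$. The last vertex maps are weak equivalences \cite{kan}. So is $Z^+\to Z$, which compares the fat realization with the usual one \cite[Appendix A]{segal}. Their composite is a natural weak equivalence
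$$\ell\colon NP(Z)\longrightarrow N\bfD(Z)\longrightarrow Z.$$
The first map takes a string to its last object, and the second takes a simplex to its last vertex.

Now let $Z$ be reduced, and write $o$ for its vertex. For a simplex $z$ of positive dimension, let $w_z=(o\to z)$ be the string given by the inclusion of the last vertex. Let $T(Z)$ consist of the following edges of $NP(Z)$:
\begin{enumerate}
\item $(z_p)<w$, for every string $w=(z_0\to\cdots\to z_p)$ with $p\geq1$;
\item $(o)<w_z$, for every simplex $z$ of positive dimension.
\end{enumerate}

\begin{lem}\label{tree}
The set $T(Z)$ is a spanning tree, natural in $Z$, and $\ell$ sends each of its edges to the degenerate edge.
\end{lem}
\begin{proof}
The edges of the first kind partition the vertices into stars with centers $(z)$. The star of $(o)$ is a single vertex. The edges of the second kind join each other star to $(o)$ exactly once. So $T(Z)$ is a spanning tree, and its definition is natural. An edge of the first kind maps to an identity of $\bfD(Z)$. An edge of the second kind maps to the restriction of $z\in Z_n$ along the constant function $[1]\to[n]$ with value $n$.
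\end{proof}

\begin{defn}
For a reduced simplicial set $Z$, put
$$QZ=NP(Z)\cup_{T(Z)}\bigvee_{t\in T(Z)}E,\qquad FZ=(QZ)^s=P(Z)^s\dq T(Z),$$
where $t$ is attached to the edge $b$ in its copy of $E$. Then $QZ$ is reduced, and $FZ$ is a partial group by Proposition \ref{collapse}.
\end{defn}

\begin{thm}\label{inverse}
For reduced simplicial sets $Z$ and partial groups $X$, there are natural weak equivalences
$$Z\xleftarrow{\ q\ }QZ\xrightarrow{\ \eta\ }UFZ,\qquad\varepsilon\colon FUX\longrightarrow X.$$
Hence $F$ preserves weak equivalences, and $F$ and $U$ induce inverse equivalences between the homotopy categories of $\SSet_0$ and $\PGrp$.
\end{thm}
\begin{proof}
The map $NP(Z)\to QZ$ is a pushout, along a monomorphism, of a map between weakly contractible simplicial sets. It is therefore a weak equivalence. By Lemma \ref{tree}, the map $\ell$ extends to $q\colon QZ\to Z$ by collapsing each copy of $E$, and $q$ is a weak equivalence because $\ell$ is. The map $\eta$ is the unit of Lemma \ref{unit}. Finally, let $\varepsilon$ be adjoint to $q\colon QUX\to UX$. Since $U\varepsilon\circ\eta=q$, it is a weak equivalence.
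\end{proof}

Two further properties of $F$ will be used in the next section.

\begin{prop}\label{properties}
The functor $F\colon\SSet_0\to\PGrp$ preserves colimits of connected diagrams and sends monomorphisms to poset attachments.
\end{prop}
\begin{proof}
A $k$-simplex of $NP(Z)$ is determined by its image in $NP(\Delta[0])$ and the last object of its largest string. That object can be any simplex of $Z$ of the prescribed dimension. Thus $Z\mapsto NP(Z)_k$ is a coproduct of evaluation functors $Z\mapsto Z_n$, and the same holds for the set of edges $T(Z)$. Connected colimits in $\SSet_0$ are calculated degreewise, so $Q$ preserves them. Hence $F$ preserves them as a functor to $\Sym$. Since its values lie in the full subcategory $\PGrp$, it also preserves them as a functor to $\PGrp$.

Let $Z\subseteq Z'$. In a string $w\in P(Z')$, the objects belonging to $Z$ form an initial segment. The elements of $P(Z)$ below $w$ are exactly the faces of this segment. So $P(Z)\subseteq P(Z')$ is a Dwyer inclusion. The subtree $T(Z)\subseteq T(Z')$ spans $P(Z)$, so $T=T(Z')\setminus T(Z)$ becomes a spanning tree when $P(Z)$ is identified to one vertex. Comparing universal properties gives $FZ'\cong(FZ)[P(Z'),T]$ under $FZ$.
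\end{proof}

\section{Thomason Structure on $\PGrp$}\label{sec:model}

We use the following consequence of Jeff Smith's recognition theorem. It combines the existence theorem for perfect classes of weak equivalences in \cite[Section A.2.6]{lurie} with the stability of perfect classes under inverse image, proved in the same section.

\begin{thm}\label{smith}
Let $\bfC$ be a locally presentable category and let $U\colon\bfC\to\SSet$ preserve filtered colimits. Call $f$ a weak equivalence if $Uf$ is one. Let $I$ be a set of maps in $\bfC$ with the following properties.
\begin{enumerate}
\item If $j$ is a pushout of a map in $I$, then pushout along $j$ preserves weak equivalences.
\item Every map with the right lifting property with respect to $I$ is a weak equivalence.
\end{enumerate}
Then $\bfC$ has a left proper combinatorial model structure with these weak equivalences and with generating cofibrations $I$.
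\end{thm}

From now on, $I$ is a set of representatives for the poset attachments $X\to X[P,T]$ in which $X$ and $P$ are countable.

\begin{lem}\label{factorization}
Every map $A\to B$ of countable partial groups factors as a map in $I$, up to isomorphism, followed by a weak equivalence.
\end{lem}
\begin{proof}
The reduced mapping cylinder gives a factorization $UA\to Z\to UB$ in which $Z$ is countable and reduced, the first map is a monomorphism, and the second is a weak equivalence. Form the following pushout in $\PGrp$.
$$
\begin{CD}
FUA @>{\varepsilon}>> A\\
@VVV @VVV\\
FZ @>>> M
\end{CD}
$$
By Proposition \ref{properties} and Corollary \ref{attachment}, the map $A\to M$ is a poset attachment with countable poset $P(Z)$, and the square is a homotopy pushout. Since $\varepsilon$ is a weak equivalence, so is $FZ\to M$. By naturality of $\varepsilon$, the map $A\to B$ and the weak equivalence $FZ\to FUB\to B$ induce a map $M\to B$. It is a weak equivalence by two-out-of-three.
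\end{proof}

\begin{thm}\label{model}
The category $\PGrp$ has a left proper combinatorial model structure with generating cofibrations $I$, in which a homomorphism is a weak equivalence if and only if its nerve is one.
\end{thm}
\begin{proof}
The category is locally presentable and $U$ preserves filtered colimits. We verify the two conditions of Theorem \ref{smith}.

(1) By Corollary \ref{attachment}, a pushout of a map in $I$ is a poset attachment, and every pushout along it is a homotopy pushout.

(2) Suppose $p\colon X\to Y$ has the right lifting property with respect to $I$. It is the filtered union of its restrictions $A\to B$ to countable nonempty subobjects. Factor such a restriction as $A\to M\to B$ by Lemma \ref{factorization}. The lifting property gives a map $M\to X$ under $A$ and over $Y$.

Any element of $\pi_nY$ comes from some $\pi_nB\cong\pi_nM$, and hence from $\pi_nX$. Any element of the kernel of $\pi_np$ comes from an element of some $\pi_nA$ which vanishes in the corresponding $\pi_nB$. This element vanishes in $\pi_nM$, and hence in $\pi_nX$. Both nerves are connected, so $p$ is a weak equivalence.
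\end{proof}

Recall that $\SSet_0$ has a model structure with the monomorphisms as cofibrations and with the usual weak equivalences \cite[Section V.6]{goerssjardine}. The functor $F$ does not preserve the initial object $\Delta[0]$. To correct this, let $LZ$ be the pushout in $\PGrp$ of
$$1\longleftarrow F\Delta[0]\longrightarrow FZ.$$

\begin{thm}\label{quillen}
The functor $L\colon\SSet_0\to\PGrp$ is a left Quillen equivalence.
\end{thm}
\begin{proof}
The functor $L$ preserves the initial object, and it preserves connected colimits by Proposition \ref{properties}. So it preserves all colimits. Both categories are locally presentable, and therefore $L$ has a right adjoint.

For a monomorphism $Z\to Z'$ of countable reduced simplicial sets, $LZ\to LZ'$ is a pushout of $FZ\to FZ'$, which belongs to $I$ up to isomorphism. Such monomorphisms generate the cofibrations of $\SSet_0$. Hence $L$ preserves cofibrations.

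The square defining $LZ$ is a homotopy pushout by Proposition \ref{properties} and Corollary \ref{attachment}. As $F\Delta[0]$ is weakly contractible, $FZ\to LZ$ is a natural weak equivalence. By Theorem \ref{inverse}, $L$ preserves weak equivalences and induces an equivalence of homotopy categories.
\end{proof}

\section{Homotopy Types of Finite Partial Groups}\label{sec:finite}

Finite partial groups realize all finite connected complexes, by Example \ref{finitecomplex}, and also the classifying spaces of finite groups. In this section we determine the whole class. A category is {\it finite} if it has finitely many morphisms, and {\it cancellative} if every morphism is both monic and epic.

\begin{prop}\label{tocategory}
The nerve of a finite partial group $X$ is weakly equivalent to the nerve of a finite cancellative category.
\end{prop}
\begin{proof}
Call $z\in X_m$ {\it nondegenerate} if $z_{ij}$ is not an identity whenever $i\neq j$. Let $\bfC$ have these simplices as objects. A morphism from $z\in X_m$ to $z'\in X_{m'}$ is a function $\beta\colon[m]\to[m']$ with $\beta^*z'=z$. Such a function is injective, so all morphisms are monic.

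If $z_{ij}=z_{ik}$, then the restrictions of $z$ to $(i,j,k)$ and $(i,j,j)$ agree by Lemma \ref{star}, and so $z_{jk}$ is an identity. For nondegenerate $z$ and fixed $i$, the edges $z_{i0},\dots,z_{im}$ are therefore distinct. This gives $m<|X_1|$, so $\bfC$ is finite. It also shows that morphisms $\beta,\beta'\colon z\to z'$ which agree at one element $i$ are equal, since
$$z'_{\beta(i)\beta(j)}=z_{ij}=z'_{\beta(i)\beta'(j)}$$
for every $j$. Hence all morphisms are epic.

We apply Lemma \ref{recognition} to the diagram which sends an object $z\in X_m$ to $U\Upsilon[m]$, with its cocone to $UX$. Fix $x\in X_n$. If $x_{ij}$ is an identity, then the restrictions of $x$ to $(k,i,j)$ and $(k,i,i)$ have the same spine, so $x_{ki}=x_{kj}$ for all $k$. Thus ``$x_{ij}$ is an identity'' is an equivalence relation on $[n]$, and $x_{ij}$ depends only on the classes of $i$ and $j$. Choose a surjection $\pi\colon[n]\to[h]$ whose fibers are these classes, and a section $\sigma$. Then $\bar x=\sigma^*x$ is nondegenerate. Moreover $x=\pi^*\bar x$, because these two simplices have the same edges.

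If $\alpha^*z=x$ with $z$ nondegenerate, then $\alpha$ has the same nonempty fibers as $\pi$. Hence $\alpha=\beta\pi$ for a unique morphism $\beta\colon\bar x\to z$. The fiber of the diagram over $x$ is therefore the representable functor $\bfC(\bar x,-)$, and the lemma applies.
\end{proof}

For the converse, we associate to a small category $\bfC$ a symmetric set $X(\bfC)$. An $n$-simplex consists of a total preorder $\preceq$ on $[n]$ and a conservative functor $x\colon([n],\preceq)\to\bfC$. Conservativity means that if $i\preceq j$ and $x(i)\to x(j)$ is invertible, then $j\preceq i$. Functions $[m]\to[n]$ act by pulling back the preorder and restricting the functor. The construction is natural for conservative functors of $\bfC$.

\begin{prop}\label{fromcategory}
If $\bfC$ is cancellative, then $X(\bfC)$ is a partial groupoid, and $UX(\bfC)$ is weakly equivalent to $N\bfC$.
\end{prop}
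\begin{proof}
A simplex is determined by all of its edges. By Lemma \ref{star}, it remains to check that the spine of a triangle determines its third edge. If $0\preceq1\preceq2$ or $2\preceq1\preceq0$, that edge is given by the composite morphism, and conservativity determines its preorder.

Suppose next that the spine is
$$x(0)\xrightarrow{\ f\ }x(1)\xleftarrow{\ g\ }x(2).$$
The third edge is given by a morphism $h$ with $gh=f$, or by a morphism $k$ with $fk=g$. Each is unique if it exists, since $f$ and $g$ are monic. If both exist, they are mutually inverse, and by conservativity they define the same edge. The remaining case is dual and uses that all morphisms are epic. Thus $X(\bfC)$ is spiny.

Now apply Lemma \ref{recognition} to the diagram $c\mapsto UX(\bfC/c)$, with its cocone to $UX(\bfC)$. All morphisms of $\bfC$ are monic, so $\bfC/c$ is a preorder. An $n$-simplex of $X(\bfC/c)$ is thus a list of $n+1$ pairwise comparable objects. Any entries of such a list can be replaced by the terminal object, and this defines a contraction $X(\bfC/c)\times\Upsilon[1]\to X(\bfC/c)$.

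Finally, fix a simplex $(\preceq,x)$ of $X(\bfC)$ and choose a $\preceq$-greatest element $i$. A lift to $X(\bfC/c)$ is the same as a morphism $x(i)\to c$. The fiber of the diagram over this simplex is therefore $\bfC(x(i),-)$, as required.
\end{proof}

We can now state the results of the paper together.

\begin{thm}\label{summary}
\begin{enumerate}
\item Every connected CW complex is homotopy equivalent to the classifying space of a partial group. More precisely, the nerve $U\colon\PGrp\to\SSet_0$ has an inverse up to zigzags of natural weak equivalences.
\item The category $\PGrp$ has a left proper combinatorial model structure whose weak equivalences are detected by the nerve, and $L\colon\SSet_0\to\PGrp$ is a left Quillen equivalence.
\item A connected CW complex is homotopy equivalent to the classifying space of a finite partial group if and only if it is homotopy equivalent to the classifying space of a finite cancellative category. This holds in particular for every finite connected CW complex.
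\end{enumerate}
\end{thm}
\begin{proof}
Every connected CW complex is homotopy equivalent to the realization of a reduced simplicial set, so (1) follows from Theorem \ref{inverse}. Part (2) consists of Theorems \ref{model} and \ref{quillen}.

One direction of (3) is Proposition \ref{tocategory}. Conversely, let $\bfC$ be a finite connected cancellative category. By Proposition \ref{fromcategory}, $X(\bfC)$ is a connected partial groupoid with the homotopy type of $N\bfC$, and it has finitely many edges. For any spanning tree $T$, Proposition \ref{collapse} shows that $X(\bfC)\dq T$ is a finite partial group of the same homotopy type. The last sentence follows because posets are cancellative.
\end{proof}

\section{Appendix: Recognizing the Homotopy Type of a Nerve}

Both propositions of Section \ref{sec:finite} use the following standard homotopy colimit argument.

\begin{lem}\label{recognition}
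Let $D\colon\bfC\to\SSet$ be a small diagram of weakly contractible simplicial sets, equipped with a cocone to $Y$. Suppose that for every $n$ and every $y\in Y_n$, the functor
$$c\longmapsto\{d\in D(c)_n\mid d\text{ maps to }y\}$$
is isomorphic to $\bfC(c_y,-)$ for some object $c_y$. Then $Y$ and $N\bfC$ are weakly equivalent.
\end{lem}
\begin{proof}
Consider the bisimplicial set
$$B_{k,n}=\coprod_{c_0\to\cdots\to c_k}D(c_0)_n.$$
For fixed $k$, its projection to the set $(N\bfC)_k$ is a weak equivalence, because each $D(c_0)$ is weakly contractible. For fixed $n$, it is the disjoint union of the nerves $N(c_y/\bfC)$ for $y\in Y_n$. Each of these categories has an initial object, so the projection to the set $Y_n$ is also a weak equivalence. A degreewise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals \cite[Section IV.1]{goerssjardine}. We obtain weak equivalences $Y\leftarrow\operatorname{diag}B\to N\bfC$.
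\end{proof}

\end{document}
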